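\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\hmu}{\widehat\mu}

\title{Truly Sub-Gaussian Mean Estimation and the Berry--Esseen Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devroye, Lerasle, Lugosi and Oliveira asked over what range of confidence levels a single estimator of the mean can attain the sharp sub-Gaussian constant $\sqrt2$, and over what range its tail can be bounded by $1+o(1)$ times the Gaussian tail. We show that both ranges are governed by the rate of normal approximation for averages of $n/\log(1/\delta)$ observations. For distributions with a bounded standardized moment of order $p>2$, the sharp constant is attainable down to level $\delta_n$ if and only if $\log(1/\delta_n)=o(n)$. The Gaussian tail is attainable if and only if $\log(1/\delta_n)=o(n^{\gamma})$, where $\gamma=\min(1/3,\,1-2/p)$. One explicit estimator, which takes no confidence level as input, achieves both ranges. The converse statements apply to all estimators.
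\end{abstract}

\section{Introduction.}

An error bar of the form $\pm\sigma\Phi^{-1}(1-\delta/2)/\sqrt n$ is exact for the average of Gaussian data, at every level $\delta$. For other data it rests on the central limit theorem, which says little about small $\delta$. If only a few moments exist, the guarantee for the sample mean breaks down once $\delta$ is polynomially small in $n$. Robust estimators do much better, but most of them either lose a constant factor or have to be tuned to one value of $\delta$.

This paper asks how far into the tail one fixed estimator can keep up with the Gaussian benchmark. We construct an estimator whose excess over the benchmark is controlled, level by level, by a Berry--Esseen rate. We then prove that no estimator has an excess of smaller order once that excess becomes noticeable.

\subsection{Background and related work.}\label{sec:background}

Let $\cP$ be a non-empty family of distributions on $\R$ with finite, positive variance. We observe i.i.d.\ variables $X_1,\dots,X_n$ with unknown law $P\in\cP$, mean $\mu$ and variance $\sigma^2$. Fix a sequence $t_n\to\infty$ and put $\delta_n=e^{-t_n}$. An estimator $\hmu$ may depend on $n$, $\cP$ and $\delta_n$, and may be randomized. It may not depend on the level $\delta$ at which it is evaluated. We consider two properties, each required for all large $n$, all $P\in\cP$ and all $\delta\in[\delta_n,1)$.
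\begin{itemize}
\item[(S)] \emph{Sharp constant.} For some sequence $L_n\to\sqrt2$,
\[
\Pp\Big(|\hmu-\mu|>L_n\sigma\sqrt{\tfrac{1+\log(1/\delta)}{n}}\Big)\le\delta .
\]
\item[(T)] \emph{Truly sub-Gaussian tail.} For some sequence $\eps_n\to0$,
\[
\Pp\Big(|\hmu-\mu|>\frac{\sigma\,\Phi^{-1}(1-\delta/2)}{\sqrt n}\Big)\le(1+\eps_n)\delta .
\]
\end{itemize}
Among the open problems that conclude their paper, \citet{DLLO} ask for which $\cP$ and $\delta_n$ these properties can be achieved. They show that some restriction on $\cP$ is needed. For families with bounded kurtosis they obtain (S) when $t_n=o(n^{2/3})$.

When $\delta$ is given in advance, the constant $\sqrt2$ was obtained by \citet{Catoni} for known variance and by \citet{LV} for unknown variance; see also \citet{PZ} for optimal estimators at a prescribed level. These estimators change with $\delta$. \citet{M23,M24} proved that permutation-invariant versions of the median-of-means attain the constant $\sqrt 2$ over a window of levels tied to the block size. Approximations of the tail with relative error $o(1)$, in ranges $t_n\le n^{c}$, were established by \citet{ZBFL} for Huber's estimator and by \citet{OOR} for the trimmed mean. All of these are guarantees for particular estimators. To the best of our knowledge, the optimal range has not been determined for either property, even under bounded kurtosis, and no converse for (T) has appeared.

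Two classical results are also related. \citet{JSW} found a Gaussian range for self-normalized sums under moment assumptions, and the error term in their theorem is the quantity $\Delta$ below. Their normalization is the empirical standard deviation, which can be far larger than $\sigma$, so their theorem does not give (T). \citet{Ermakov} showed that in smooth parametric models the Gaussian tail cannot be \emph{improved} in the moderate deviation zone. Our lower bound shows that beyond a certain point it cannot be \emph{reached}.

Our starting point is an idea of \citet{MS}. They observed that the deviations of the median-of-means are controlled by the speed at which block averages approach the normal law, and that the resulting bound holds for many confidence levels at once. The median-of-means itself has limiting variance $\pi\sigma^2/2$, so it satisfies neither (S) nor (T). We use it as a pilot estimator. We then show that their principle holds for the estimation problem itself: the rate of normal approximation determines what the best estimator can do.

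\subsection{Organization of the paper.}

Section \ref{sec:upper} defines the estimator and states its guarantees. Section \ref{sec:lower} contains the lower bounds, followed by examples in which the two sides match. All proofs that take more than a few lines are given in section \ref{sec:proofs}.

\subsection{Notation.}

We write $Z$ for a standard normal variable, $\Phi$ and $\varphi$ for its distribution function and density, and $\|\cdot\|_p$ for the $L_p$ norm. The letters $c,C$ denote positive absolute constants that may change from line to line. The constants implied by $O(\cdot)$ and $\asymp$ are absolute in section \ref{sec:proofs}. For $X\sim P$ let $Y=(X-\mu)/\sigma$, and set
\[
g_P(m)=\E\min\big(Y^2,\ |Y|^3/\sqrt m\big),\qquad m>0 .
\]
Up to an absolute constant $A\geq 1$, this bounds the Kolmogorov distance between the normal law and the standardized average of $m$ observations (fact \ref{f:BE} in section \ref{sec:prelim}).

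A \emph{rate function} for $\cP$ is a non-increasing function $g:(0,\infty)\to(0,1]$ such that $\sqrt m\,g(m)$ is non-decreasing and $g\ge g_P$ for all $P\in\cP$. Every rate function is continuous. The smallest one is $\sup_{P\in\cP}g_P$, and it vanishes at infinity exactly when $Y^2$ is uniformly integrable over $\cP$. Since $\min(y^2,|y|^3)\ge y^2-4/27$,
\begin{equation}\label{eq:glow}
g(m)\ge\tfrac34\min(1,m^{-1/2}).
\end{equation}

\subsection{Main results.}

Split the sample, in thought only, into $t$ blocks of size $n/t$. Each block average is normal up to an error $g(n/t)$. We show that at confidence level $e^{-t}$ these errors add up: the best possible tail exceeds the Gaussian one by a factor
\[
\exp\big\{\Theta\big(t\,g(n/t)\big)\big\},
\]
as soon as $t\,g(n/t)$ is large. The upper bound holds for every family. The lower bound holds for families that contain suitable skewed perturbations of the normal law. Consequently (S) corresponds to the condition $g(n/t_n)\to0$ and, for polynomial rates, (T) corresponds to $t_n\,g(n/t_n)\to0$.

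\section{One estimator for all confidence levels.}\label{sec:upper}

Fix a rate function $g$ for $\cP$ and put $h(u)=g(u^2)/u^2$. By Markov's inequality, $\Pp(|Y|>u)\le h(u)$ for all $P\in\cP$. The estimator is built in two steps.

\emph{Pilot step.} Let $m_0$ be the smallest positive integer with $A\,g(m_0)\le1/20$. Form $k=\lfloor n/m_0\rfloor$ disjoint blocks of size $m_0$, and let $q_1\le q_2\le q_3$ be the empirical quartiles of the block averages. Set
\[
\bar\mu=q_2,\qquad \bar s=2\sqrt{m_0}\,(q_3-q_1).
\]

\emph{Capping step.} The sample mean is an integral of empirical tail probabilities. We cap these probabilities at a multiple of the Markov bound. Let $P_n$ be the empirical law of the whole sample, put $H(y)=36\,h(y/\bar s)$, and define
\begin{equation}\label{eq:est}
\hmu=\bar\mu+\int_0^\infty\Big[\min\big\{P_n(X>\bar\mu+y),H(y)\big\}-\min\big\{P_n(X<\bar\mu-y),H(y)\big\}\Big]dy .
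\end{equation}
If $\bar s=0$, set $\hmu=\bar\mu$. If $m_0$ does not exist or exceeds $n$, set $\hmu=0$; the theorem below is then vacuous.

In effect, the $j$-th most extreme observation on each side is truncated near the point where $H=j/n$. Varying the truncation level across observations is an old device \citep[see, e.g.,][]{BCL}. Here the level depends on the rank.

\begin{theorem}\label{th:upper}
There are absolute constants $c_0,C_0>0$ with the following property. For $x\ge0$ let $\tau=(1+x)^2$ and $\Delta=\tau\,g(n/\tau)$. For every $P\in\cP$ and every $x\ge0$ such that $g(n/\tau)\le c_0$, the estimator \eqref{eq:est} satisfies
\[
\Pp\Big(\hmu-\mu>\frac{\sigma x}{\sqrt n}\Big)\le\Phi(-x)\,\exp\big\{C_0(\Delta+\Delta^{1/4})\big\}.
\]
The same bound holds for $\mu-\hmu$.
\end{theorem}
\begin{proof}
See section \ref{sec:pf-upper}.
\end{proof}

\begin{corollary}\label{cor:suff}
The estimator \eqref{eq:est} has property (S) if $g(n/t_n)\to0$. It has property (T) if $t_n\,g(n/t_n)\to0$.
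\end{corollary}
\begin{proof}
All relevant values of $x$ satisfy $\tau\le Ct_n$, so $g(n/\tau)\le C\gamma_n$, where $\gamma_n=g(n/t_n)$. For (T), take $x=\Phi^{-1}(1-\delta/2)$ and note that $\Delta\le Ct_n\gamma_n\to0$.

For (S), take $x=L\sqrt{1+\log(1/\delta)}$ with $L\in[\sqrt2,2]$. Then $\Delta+\Delta^{1/4}\le Cx^2\gamma_n^{1/4}$ and $2\Phi(-x)\le e^{-x^2/2}$. The two-sided tail is therefore at most $\exp\{-x^2(1/2-C\gamma_n^{1/4})\}$, and $L_n=(1/2-C\gamma_n^{1/4})^{-1/2}$ works.
\end{proof}

\begin{remark}
In particular, (S) holds for every $t_n=o(n)$ whenever $Y^2$ is uniformly integrable over $\cP$. No moment of order higher than two is needed.
\end{remark}

\section{Lower bounds.}\label{sec:lower}

A converse needs some assumption, since the sample mean is exact if $\cP$ consists of normal laws. We require that $\cP$ contain normal laws with added Poisson jumps, skewed enough to account for the rate $g$.

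\begin{assumption}\label{ass:rich}
There is $b>0$ such that for every $m\ge1$ one can find $z\in[1,\sqrt m]$ and $r_0>0$ with
\[
r_0z^2\le1,\qquad r_0z^3\ge b\sqrt m\,g(m),
\]
for which $\cP$ contains the law of $Z+\theta+zN$ whenever $\theta\in[-1,0]$ and $N$ is a Poisson variable, independent of $Z$, with mean at most $r_0$.
\end{assumption}

To locate the threshold for (T) exactly, we also use the following condition, which holds for all polynomial rates:
\begin{equation}\label{eq:reg}
\lim_{\eps\to0}\ \liminf_{m\to\infty}\ \frac{g(\eps m)}{g(m)}=\infty .
\end{equation}
The excess of an estimator over the Gaussian tail near level $x$ is measured by
\[
R_n(\hmu,x)=\sup_{P\in\cP}\ \sup_{x/3\le y\le x}\ \frac{\Pp(\sqrt n\,|\hmu-\mu|>\sigma y)}{2\Phi(-y)} .
\]

\begin{theorem}\label{th:lower}
Let assumption \ref{ass:rich} hold.
\begin{enumerate}
\item[(a)] There are $c_1\in(0,1]$ and $C_1>0$, depending only on $b$, such that if $x^2\le c_1n$ and $x^2g(n/x^2)\ge C_1$, then every estimator satisfies
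\[
R_n(\hmu,x)\ge\exp\big\{c_1x^2g(n/x^2)\big\}.
\]
\item[(b)] Suppose that \eqref{eq:reg} holds, and that $x_n^2\,g(n/x_n^2)$ equals a constant $d>0$ along an infinite set of $n$. Then, along this set, $\liminf_n\inf_{\hmu}R_n(\hmu,x_n)>1$.
\end{enumerate}
\end{theorem}
\begin{proof}
See section \ref{sec:pf-lower}.
\end{proof}

Together with Theorem \ref{th:upper}, part (a) shows that $\log\inf_{\hmu}R_n(\hmu,x)$ is of order $x^2g(n/x^2)$ whenever this quantity is large and $g(n/x^2)$ is small.

\begin{corollary}\label{cor:nec}
Let assumption \ref{ass:rich} hold.
\begin{enumerate}
\item[(i)] An estimator with property (S) exists if and only if $g(n/t_n)\to0$.
\item[(ii)] If an estimator with property (T) exists, then $t_n\,g(n/t_n)$ is bounded.
\item[(iii)] Under \eqref{eq:reg}, an estimator with property (T) exists if and only if $t_n\,g(n/t_n)\to0$.
\end{enumerate}
\end{corollary}
\begin{proof}
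Sufficiency is Corollary \ref{cor:suff}. For necessity, put $x^2=c_1\min(t_n,n)$. By \eqref{eq:glow} and the monotonicity of $\sqrt m\,g(m)$,
\[
g(n/x^2)\ge\sqrt{c_1}\,\min\{g(n/t_n),3/4\}.
\]

(i) If $g(n/t_n)$ stays away from zero along a subsequence, Theorem \ref{th:lower}(a) gives $\log R_n(\hmu,x)\ge c'x^2$ along it, for some $c'>0$. On the other hand, (S) bounds the tail at $y\in[x/3,x]$ by $\exp(1-y^2/L_n^2)$. Hence $\log R_n(\hmu,x)\le o(x^2)$, a contradiction.

(ii) For large $n$ we have $2\Phi(-\sqrt{t_n})\ge\delta_n$, so (T) implies $R_n(\hmu,y)\le1+\eps_n$ for all $0<y\le\sqrt{t_n}$. If $t_ng(n/t_n)\to\infty$ along a subsequence, then so does $x^2g(n/x^2)$. This contradicts Theorem \ref{th:lower}(a).

(iii) Suppose that $t_ng(n/t_n)\ge d>0$ along a subsequence. By continuity there is $x_n\le\sqrt{t_n}$ with $x_n^2g(n/x_n^2)=d$. Now Theorem \ref{th:lower}(b) contradicts (T).
\end{proof}

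\subsection{Example: families with a bounded moment.}

For $2<p<\infty$ let $\cP_{p,\kappa}=\{P:\ \|Y\|_p\le\kappa\}$. The case $p=4$ is the bounded kurtosis family of \citet{DLLO}. We take $\kappa>\|Z\|_p$, so that the constraint is not tight at the normal law.

\begin{corollary}\label{cor:moment}
Let $q=\min(p,3)$ and $\kappa>\|Z\|_p$. For the family $\cP_{p,\kappa}$:
\begin{enumerate}
\item[(i)] property (S) can be achieved if and only if $\log(1/\delta_n)=o(n)$;
\item[(ii)] property (T) can be achieved if and only if $\log(1/\delta_n)=o(n^{1-2/q})$.
\end{enumerate}
Both are achieved by \eqref{eq:est} with $H(y)=36\min\{(\bar s/y)^2,(\kappa\bar s/y)^q\}$.
\end{corollary}
\begin{proof}
Since $\min(y^2,|y|^3/\sqrt m)\le|y|^qm^{1-q/2}$, the function $g(m)=\min(1,\kappa^qm^{1-q/2})$ is a rate function. It satisfies \eqref{eq:reg}. By Corollary \ref{cor:nec} it remains to check assumption \ref{ass:rich}.

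A Poisson variable with mean $r\le1$ has $\E|N-r|^p\le C_pr$. Thus $Z+\theta+zN$ has variance at least $1$ and centered $L_p$ norm at most $\|Z\|_p+z(C_pr)^{1/p}$. Its law lies in $\cP_{p,\kappa}$ as soon as $rz^p\le\eps_0$, for some $\eps_0=\eps_0(p,\kappa)\in(0,1]$. If $p\ge3$, take $z=1$ and $r_0=\eps_0$. If $p<3$, take $z=\sqrt m$ and $r_0=\eps_0z^{-p}$. In both cases the assumption holds with $b=\eps_0\kappa^{-q}$.
\end{proof}

\begin{remark}
Under bounded kurtosis, the range for (S) thus extends from $o(n^{2/3})$ to $o(n)$, and the range for (T) is $o(n^{1/3})$. The latter is Cram\'er's range for the sample mean of light-tailed data. Three moments are enough to reach it, and further moments do not extend it.
\end{remark}

\subsection{Example: arbitrary rates, and approximately known variance.}

Theorem \ref{th:upper} is sharp for rates of every shape. Let $g:(0,\infty)\to(0,1]$ be non-increasing, with $\sqrt m\,g(m)$ non-decreasing and $g(m)\ge\min(1,26/\sqrt m)$. Consider the family $\{P:\ g_P\le g\}$. Take $z=\sqrt m$ and $r_0z^2=b\,g(m)$. The function $f(y)=\min(y^2,|y|^3/\sqrt{m'})$ satisfies $f(y_1+y_2)\le8f(y_1)+8f(y_2)$. Hence the laws in assumption \ref{ass:rich} obey
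\[
g_P(m')\le\frac{13}{\sqrt{m'}}+Cb\,g(m)\min\big(1,\sqrt{m/m'}\big)\le\frac{13}{\sqrt{m'}}+Cb\,g(m').
\]
Since also $g_P\le1$, the assumption holds for a small absolute constant $b$.

Next, let $\cP$ consist of all laws with variance in $[1,1+b]$, where $0<b\le1$. Assumption \ref{ass:rich} holds with $g\equiv1$, $z=\sqrt m$ and $r_0=b/m$. For this family \citet{DLLO} construct estimators that are sub-Gaussian at all levels simultaneously, with some constant. By Corollary \ref{cor:nec}, that constant cannot tend to $\sqrt2$, however slowly $\delta_n\to0$.

\begin{remark}
Two cases are not settled here. Families that violate assumption \ref{ass:rich}, such as those with exactly known variance, receive only the upper bound. For rates that violate \eqref{eq:reg}, we do not decide (T) when $t_ng(n/t_n)$ is bounded but does not tend to zero.
\end{remark}

\section{Proofs.}\label{sec:proofs}

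\subsection{Preliminaries.}\label{sec:prelim}

\begin{fact}[Berry--Esseen bound; see {\citealp[Chapter 5]{Petrov}}]\label{f:BE}
There is an absolute constant $A\ge1$ such that, for i.i.d.\ copies $Y_1,\dots,Y_m$ of $Y$,
\[
\sup_{y}\Big|\Pp\Big(m^{-1/2}\sum_{i\le m}Y_i\le y\Big)-\Phi(y)\Big|\le A\,g_P(m)\le A\,\frac{\E|Y|^3}{\sqrt m}.
\]
\end{fact}

\begin{fact}[\citealp{Massart}]\label{f:DKW}
The empirical distribution function of $k$ i.i.d.\ variables is uniformly within $\eps$ of the true one with probability at least $1-2e^{-2k\eps^2}$.
\end{fact}

\begin{fact}[\citealp{Harris}]\label{f:Harris}
Let $Y_1,\dots,Y_n$ be independent real variables. If the event $B_1$ is increasing and the event $B_2$ is decreasing in each $Y_i$, then $\Pp(B_1\cap B_2)\le\Pp(B_1)\Pp(B_2)$.
\end{fact}

We also use three elementary statements. First, if two laws are at Kolmogorov distance $\rho$, then the integrals of a function of total variation $B$ differ by at most $B\rho$. Second, $\varphi(x)\le(1+x)\Phi(-x)$ for $x\ge0$, so the concavity of $\log\Phi$ gives
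\begin{equation}\label{eq:haz}
\Phi(w-x)\le\Phi(-x)\,e^{(1+x)w},\qquad x,w\ge0 .
\end{equation}
Third,
\begin{equation}\label{eq:mills}
M(x):=e^{x^2/2}\Phi(-x)=\frac{1+O(x^{-2})}{\sqrt{2\pi}\,x},\qquad x\ge1 .
\end{equation}

\subsection{Proof of Theorem \ref{th:upper}.}\label{sec:pf-upper}

The estimator is equivariant under shifts and positive scalings, so we may assume that $\mu=0$ and $\sigma=1$. We then write $Y_i$ for $X_i$. We treat the upper tail; the lower tail is handled by the same argument with the signs reversed.

Note that $u^2h(u)$ is non-increasing and $u^3h(u)$ is non-decreasing. For every $z>0$,
\begin{equation}\label{eq:hprops}
\int_z^\infty h(u)\,du\le z\,h(z),\qquad \E\, Y^21\{|Y|>z\}\le z^2h(z),\qquad \E\min(|Y|,z)^3\le z^3h(z).
\end{equation}

\paragraph{Step 1: the pilot.}
We argue as in \citet{MS}. By facts \ref{f:BE} and \ref{f:DKW}, with probability at least $1-2e^{-k/200}$ the empirical distribution function of the block averages, multiplied by $\sqrt{m_0}$, is within $1/10$ of $\Phi$. In that case $\sqrt{m_0}|q_2|\le0.26$, and both $\sqrt{m_0}\,q_3$ and $-\sqrt{m_0}\,q_1$ lie in $[0.38,1.04]$. So the event
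\[
\mathcal E=\{|\bar\mu|\le1,\ 1\le\bar s\le5\}
\]
has $\Pp(\mathcal E^c)\le2e^{-k/200}$.

By \eqref{eq:glow}, $m_0\ge2$. Minimality of $m_0$ gives $g(m_0)\ge g(m_0-1)/\sqrt2\ge1/(30A)$. Write $\gamma=g(n/\tau)\le c_0$. For small $c_0$ we have $n/\tau>m_0$, and therefore $\gamma\ge g(m_0)\sqrt{m_0\tau/n}$. It follows that $k\ge c\tau/\gamma^2$. Since $\Phi(-x)\ge\varphi(1+x)\ge e^{-2\tau}$, we get, for small $c_0$,
\begin{equation}\label{eq:pilot}
\Pp(\mathcal E^c)\le\gamma e^{-2\tau}\le\Delta\,\Phi(-x).
\end{equation}

\paragraph{Step 2: a truncation level for the analysis.}
Let $z_1$ solve $nh(z_1)=1$, and put
\[
z=\min\Big(z_1,\frac{\sqrt n}{4(1+x)}\Big),\qquad a=\frac{(1+x)z}{\sqrt n}\le\frac14,\qquad \nu=nh(z)\ge1 .
\]
As $z\le\sqrt{n/\tau}$ and $u^3h(u)$ is non-decreasing, $a^3\nu=\tau^{3/2}n^{-1/2}z^3h(z)\le\Delta$. Moreover, either $a=1/4$ or $\nu=1$. Hence
\begin{equation}\label{eq:anu}
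a\le\Delta^{1/3},\qquad a\nu\le16\Delta+a,\qquad g(z^2)=\frac{a^2\nu}{\tau}\le\max(4\gamma,\gamma^{2/3}).
\end{equation}
Thus $g(z^2)$ is as small as we wish if $c_0$ is small. In particular $z\ge2$, by \eqref{eq:glow}.

\paragraph{Step 3: a pathwise bound.}
Let $\xi_i=\max(-z,\min(Y_i,z))$, $F_+(u)=P_n(Y>u)$ and $F_-(u)=P_n(Y<-u)$. On $\mathcal E$,
\begin{align*}
\frac1n\sum_i\xi_i&=\bar\mu+\int_{\bar\mu}^zF_+(u)\,du-\int_{-\bar\mu}^zF_-(u)\,du,\\
\hmu&=\bar\mu+\int_{\bar\mu}^\infty\min\{F_+(u),H(u-\bar\mu)\}\,du-\int_{-\bar\mu}^\infty\min\{F_-(u),H(u+\bar\mu)\}\,du .
\end{align*}
For $u\le2$ the argument of $H$ is at most $3$, so $H\ge36h(3)\ge1$ by \eqref{eq:glow}, and the cap is inactive. For $u\ge2$ we have $(u\pm\bar\mu)/\bar s\in[u/10,3u/2]$, and so
\[
10\,h(u)\le H(u\pm\bar\mu)\le36000\,h(u).
\]
Subtracting the two identities and using \eqref{eq:hprops}, we obtain on $\mathcal E$
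\begin{equation}\label{eq:path}
n\hmu\le\sum_i\xi_i+Cz\nu+U,\qquad U=\int_2^z\big(nF_-(u)-10\,nh(u)\big)_+\,du .
\end{equation}
The right-hand side does not involve the pilot. This is why no sample splitting is needed.

The count $nF_-(u)$ is binomial with mean at most $nh(u)$, so $\E\exp\{nF_-(u)-10nh(u)\}\le1$. The integrand in $U$ therefore has exponential moment at most $2$. By Jensen's inequality, $\E e^{U/z}\le2$. Thus $W=(1+x)U/\sqrt n$ satisfies
\begin{equation}\label{eq:W}
\Pp(W>y)\le2e^{-y/a},\qquad y\geq 0 .
\end{equation}

\paragraph{Step 4: the truncated sum.}
Let $S=n^{-1/2}\sum_i\xi_i$. We claim that
\begin{equation}\label{eq:cramer}
\Pp(S>x-w)\le\Phi(-x)\exp\{(1+x)w+Ca\nu\}\qquad\text{for all }w\ge0 .
\end{equation}
We use Cram\'er's change of measure. Abbreviate $h=h(z)$, and let $\lambda=x/\sqrt n$ and $\Lambda(\theta)=\log\E e^{\theta\xi_1}$. By \eqref{eq:hprops}, $|\Lambda'(0)|\le zh$ and $|\Lambda''(0)-1|\le2z^2h$. For $0\le\theta\le\lambda$ we have $\theta z\le1/4$, so the tilted density $e^{\theta\xi_1-\Lambda(\theta)}$ is at most $e^{1/2}$. The third absolute central moment under the tilted law is then at most $Cz^3h$, and so is $|\Lambda'''(\theta)|$. Integrating,
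\[
|\Lambda''(\lambda)-1|\le Cz^2h,\qquad|\Lambda'(\lambda)-\lambda|\le Czh,\qquad|\Lambda(\lambda)-\lambda^2/2|\le C\lambda zh .
\]
By \eqref{eq:anu}, $z^2h=g(z^2)$ is small, so $\Lambda''(\lambda)\ge1/2$. Fact \ref{f:BE} now shows that, after tilting every $\xi_i$ by $\lambda$, the law of $S$ is within Kolmogorov distance
\[
\rho\le C\big(z^3h/\sqrt n+z^2h+\sqrt n\,zh\big)\le C\sqrt n\,zh=\frac{Ca\nu}{1+x}
\]
of the law of $x+Z$.

The function $f(s)=e^{-x(s-x)}1\{s>x-w\}$ has total variation at most $2e^{xw}$, and $\E f(x+Z)=e^{x^2/2}\Phi(w-x)$. Writing $\E_\lambda$ for the tilted expectation,
\[
\Pp(S>x-w)=e^{n\Lambda(\lambda)-x^2}\,\E_\lambda f(S)\le e^{Ca\nu}\Big[\Phi(w-x)+2\rho\,e^{xw-x^2/2}\Big].
\]
The claim follows from \eqref{eq:haz} and the bound $e^{-x^2/2}\le\sqrt{2\pi}(1+x)\Phi(-x)$.

\paragraph{Step 5: conclusion.}
By \eqref{eq:path}, on $\mathcal E\cap\{\sqrt n\,\hmu>x\}$ we have $(1+x)(x-S)<Ca\nu+W$. The variable $S$ is increasing in each $Y_i$, and $W$ is decreasing in each $Y_i$. Let $\eps=2a\log(1/a)$. Split according to whether $W\le\eps$ or $j\eps<W\le(j+1)\eps$ for some $j\ge1$. Fact \ref{f:Harris}, together with \eqref{eq:W} and \eqref{eq:cramer}, gives
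\[
\Pp\big(\mathcal E\cap\{\sqrt n\,\hmu>x\}\big)\le\Phi(-x)\,e^{Ca\nu+\eps}\Big(1+2\sum_{j\ge1}e^{j\eps-j\eps/a}\Big)\le\Phi(-x)\,e^{Ca\nu+\eps}(1+3a).
\]
The last step uses $e^{\eps-\eps/a}\le a\le1/4$. By \eqref{eq:anu},
\[
Ca\nu+\eps+3a\le C(\Delta+a^{3/4})\le C(\Delta+\Delta^{1/4}).
\]
Adding \eqref{eq:pilot} completes the proof. \qed

\subsection{Proof of Theorem \ref{th:lower}.}\label{sec:pf-lower}

Skewness tilts the two tails of an estimator in opposite directions. At one level this can be undone by adding a bias. However, the required bias is quadratic in the level, so it cannot be right at both $x/2$ and $x$. The next lemma turns this into a statement about arbitrary estimators.

\begin{lemma}\label{lem:key}
There are absolute constants $c_2\in(0,1]$ and $C_2\geq 1$ such that the following holds. Let $z\ge1$ and $0<rz^2\le1$. Suppose that $\cP$ contains the law $Q_\theta$ of $Z+\theta+zN$, with $N$ an independent Poisson variable of mean $re^{\theta z}$, for every $\theta\in[-1/z,0]$. Let $x\ge C_2$, and set
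\[
a=\frac{xz}{\sqrt n},\qquad\eta=\frac{rz^3x^3}{\sqrt n}.
\]
If $a\le c_2$, then every estimator satisfies
\[
\log R_n(\hmu,x)\ge c_2\min(\eta,\eta^2)-C_2\big(a\eta+a^2+x^{-2}\big).
\]
\end{lemma}

We first deduce the theorem. Let $a_0\in(0,c_2]$ and suppose that $m=a_0^2n/x^2\ge1$. Take $z$ and $r_0$ from assumption \ref{ass:rich}. Then $a\le a_0$, and by choosing $r\le r_0$ we can give $\eta$ any value in
\begin{equation}\label{eq:etarange}
0<\eta\le b\,a_0\,x^2g(a_0^2n/x^2).
\end{equation}

For part (a), fix $a_0=c_2/(2C_2)$ and take $\eta=b\,a_0x^2g(n/x^2)$. If $c_1$ is small and $C_1$ is large, then $m\ge1$, and both $x$ and $\eta$ are large. The lemma then gives $\log R_n\ge c_2\eta/4$.

For part (b), note that \eqref{eq:reg} forces $g(m)\to0$ as $m\to\infty$. Hence $x_n\to\infty$. Then $g(n/x_n^2)=d/x_n^2\to0$, so $n/x_n^2\to\infty$. Fix $B\geq 1$ with $c_2B^2\ge C_2(B+1)+1$. By \eqref{eq:reg}, there is $a_0\le\min(c_2,1/B)$ such that $b\,x_n^2\,g(a_0^2n/x_n^2)\ge B$ for all large $n$ in the set. So $\eta=Ba_0\le1$ is allowed in \eqref{eq:etarange}. The lemma yields $\log R_n\ge a_0^2-C_2x_n^{-2}$, which proves (b). \qed

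\subsection{Proof of Lemma \ref{lem:key}.}

Put $\gamma=rz^3\le z$, $\varrho=x/(2\sqrt n)$ and $\eps=a\eta+x^{-2}$. We have $\gamma\varrho=\eta/(2x^2)$ and $\eta\le ax^2$. Therefore
\begin{equation}\label{eq:small}
\frac{1+\eta}{x^2}\le x^{-2}+a,\qquad\frac{(1+\eta)^2}{x^2}\le2\eps .
\end{equation}
The first quantity is as small as we wish if $c_2$ is small and $C_2$ is large.

\paragraph{Step 1: the family.}
The laws $Q_\theta$ form an exponential family: $dQ_\theta/dQ_0(y)=e^{\theta y-\Lambda(\theta)}$, with $\Lambda(\theta)=\theta^2/2+r(e^{\theta z}-1)$. For $\theta\in[-1/z,0]$,
\[
1\le\Lambda''\le2,\qquad\gamma/e\le\Lambda'''\le\gamma,\qquad0\le\Lambda''''\le\gamma z .
\]
We index the family by its mean $m=\Lambda'(\theta)$, which ranges over an interval $\mathcal I$ of length at least $1/z$. We write $\Pp_m$ for the law of the sample. Let $v(m)=d\theta/dm$ be the reciprocal of the variance. Then $v'=-\Lambda'''/(\Lambda'')^3$, and
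\begin{equation}\label{eq:v}
\tfrac12\le v\le1,\qquad-v'\asymp\gamma,\qquad|v''|\le\gamma z+3\gamma^2\le4\gamma z .
\end{equation}
The Kullback--Leibler divergence of the law with mean $m$ from the law with mean $m'$ is
\[
I(m,m')=\int_{m'}^m(m-y)\,v(y)\,dy .
\]

Under $\Pp_m$, the standardized sum $T=\sqrt{v(m)/n}\,\sum_i(X_i-m)$ is within Kolmogorov distance $C\gamma/\sqrt n$ of $Z$. To see this, write each centered observation as a sum of $\ell$ i.i.d.\ terms, which is possible by infinite divisibility. Each term has third absolute moment at most $C(\ell^{-3/2}+\gamma/\ell)$. Apply fact \ref{f:BE} and let $\ell\to\infty$.

For $m\in\mathcal I$ and $k\in\{1,2\}$, define the normalized one-sided errors
\[
\alpha_k(m)=\frac{\Pp_m(\hmu\ge m+k\varrho)}{\Phi\big(-k\varrho\sqrt{nv(m)}\big)},\qquad
\beta_k(m)=\frac{\Pp_m(\hmu\le m-k\varrho)}{\Phi\big(-k\varrho\sqrt{nv(m)}\big)} .
\]
The levels $k\varrho\sqrt{nv(m)}$ lie in $(x/3,x]$. Approaching them from below, we get
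\begin{equation}\label{eq:budget}
\alpha_k(m)+\beta_k(m)\le2R,\qquad R:=R_n(\hmu,x).
\end{equation}

\paragraph{Step 2: two neighbouring means.}
Let $m_1$ and $m_2=m_1+3\varrho$ belong to $\mathcal I$. Put $v_1=v(m_1)$ and $\omega=-nv'(m_1)\varrho^3/6$, so that $\omega\asymp\eta$. Let $(k_1,k_2)$ be $(1,2)$ or $(2,1)$. We claim that for every $s$ with $|s|\le C(1+\eta)$,
\begin{equation}\label{eq:twopoint}
\frac{\alpha_{k_1}(m_1)}{k_1}\,e^{k_1s-k_1^3\omega}+\frac{\beta_{k_2}(m_2)}{k_2}\,e^{-k_2s+k_2^3\omega}\ge\frac32\,e^{-O(\eps)} .
\end{equation}

Let $\zeta=s/(nv_1\varrho)$ and $m=m_1+k_1\varrho+\zeta$. Since $|\zeta|/\varrho=O((1+\eta)/x^2)$ is small, $m$ lies between $m_1$ and $m_2$. Put $b_i=\sqrt{n/v(m)}\,|\theta(m_i)-\theta(m)|$. The likelihood ratios are
\[
\frac{d\Pp_{m_1}}{d\Pp_m}=e^{-b_1T-nI(m,m_1)},\qquad\frac{d\Pp_{m_2}}{d\Pp_m}=e^{b_2T-nI(m,m_2)} .
\]
Consider the event $G=\{\hmu\ge m_1+k_1\varrho\}$. On its complement, $\hmu\le m_2-k_2\varrho$. By the normal approximation in step 1,
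\begin{align*}
e^{nI(m,m_1)}\Pp_{m_1}(G)+e^{nI(m,m_2)}\Pp_{m_2}(G^c)&\ge\E_m\min\big(e^{-b_1T},e^{b_2T}\big)\\
&\ge M(b_1)+M(b_2)-\frac{C\gamma}{\sqrt n}.
\end{align*}
Setting $x_i=k_i\varrho\sqrt{nv(m_i)}$ and $D_i=nI(m,m_i)-x_i^2/2$, we conclude that
\begin{equation}\label{eq:raw}
\alpha_{k_1}(m_1)M(x_1)e^{D_1}+\beta_{k_2}(m_2)M(x_2)e^{D_2}\ge M(b_1)+M(b_2)-\frac{C\gamma}{\sqrt n}.
\end{equation}

On $[m_1,m_2]$ we have $v=v_1+O(\gamma\varrho)$. Hence both $x_i$ and $b_i$ equal $k_i\varrho\sqrt{nv_1}\,\big(1+O((1+\eta)/x^2)\big)$. Also $\gamma/\sqrt n=x^{-1}\cdot\eta/x^2$. By \eqref{eq:mills} and \eqref{eq:small}, after multiplying \eqref{eq:raw} by $\varrho\sqrt{2\pi nv_1}$, we may replace $M(x_i)$ by $1/k_i$ and the right-hand side by $3/2$, at the cost of a factor $e^{O(\eps)}$.

It remains to evaluate $D_i$. Taylor's formula and \eqref{eq:v} give
\begin{align*}
I(m,m_1)&=\tfrac12v(m_1)(k_1\varrho+\zeta)^2+\tfrac16v'(m_1)(k_1\varrho+\zeta)^3+O(\gamma z\varrho^4),\\
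I(m,m_2)&=\tfrac12v(m_2)(k_2\varrho-\zeta)^2-\tfrac16v'(m_1)(k_2\varrho-\zeta)^3+O(\gamma z\varrho^4).
\end{align*}
We have $n\gamma z\varrho^4=O(a\eta)$. By \eqref{eq:small}, both $n\zeta^2=O(s^2/x^2)$ and $n\gamma\varrho^2|\zeta|=O(|s|\eta/x^2)$ are $O(\eps)$. Therefore
\[
D_1=k_1s-k_1^3\omega+O(\eps),\qquad D_2=-k_2s+k_2^3\omega+O(\eps),
\]
which proves \eqref{eq:twopoint}.

Now let $\lambda_1,\lambda_2>0$ be weights with $\lambda_1/\lambda_2\in[1/4,4]$. Choose $s$ so that the two exponential factors in \eqref{eq:twopoint} have ratio $\lambda_1/\lambda_2$. This choice satisfies $|s|\le C(1+\eta)$. The two possibilities for $(k_1,k_2)$ yield
\begin{align*}
\lambda_1\alpha_1(m_1)+\tfrac12\lambda_2\beta_2(m_2)&\ge\tfrac32\,\lambda_1^{2/3}\lambda_2^{1/3}\,e^{-2\omega-C\eps},\\
\tfrac12\lambda_1\alpha_2(m_1)+\lambda_2\beta_1(m_2)&\ge\tfrac32\,\lambda_1^{1/3}\lambda_2^{2/3}\,e^{2\omega-C\eps}.
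\end{align*}
Write $\alpha=\alpha_1+\alpha_2/2$ and $\beta=\beta_1+\beta_2/2$. Adding the two inequalities,
\begin{equation}\label{eq:edge}
\lambda_1\alpha(m_1)+\lambda_2\beta(m_2)\ge3\sqrt{\lambda_1\lambda_2}\,\cosh\Big(2\omega+\frac16\log\frac{\lambda_2}{\lambda_1}\Big)e^{-C\eps}.
\end{equation}

\paragraph{Step 3: a chain of means.}
A single pair uses only one tail of each law, and so loses a factor $2$ in \eqref{eq:budget}. We recover it with a chain, weighted by a discrete version of the squared-cosine prior of \citet{Bickel}.

Let $J$ be the largest odd integer not exceeding $1+2/(3a)$. Then $\mathcal I$ contains points $m_1<\dots<m_J$ with spacing $3\varrho$. Put $\phi=\pi/(J+1)=O(a)$ and $\lambda_j=\sin^2(j\phi)$. Consecutive weights have ratio in $[1/4,4]$. The identity $\sin((j-1)\phi)+\sin((j+1)\phi)=2\cos\phi\,\sin(j\phi)$ shows that
\[
\sum_{j=1}^{J-1}\sqrt{\lambda_j\lambda_{j+1}}=\cos\phi\,\sum_{j=1}^J\lambda_j .
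\]
Sum \eqref{eq:edge} over consecutive pairs. By \eqref{eq:budget}, $\alpha+\beta\le3R$, so the left-hand sides add up to at most $3R\sum_j\lambda_j$.

On the right, the pairs with $j\le(J-1)/2$ have $\lambda_{j+1}\ge\lambda_j$, so their hyperbolic cosine is at least $\cosh(c\eta)$. By symmetry they carry half of $\sum_j\sqrt{\lambda_j\lambda_{j+1}}$. For the other pairs we use $\cosh\ge1$. Thus
\[
R\ge e^{-C\eps}\,\cos\phi\ \frac{1+\cosh(c\eta)}2 .
\]
Finally, $\log\cos\phi\ge-Ca^2$ and $\log\frac{1+\cosh y}2\ge c\min(y,y^2)$ for $y\ge0$. The lemma follows. \qed

\end{document}
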